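\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Ldim}{Ldim}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hyperfiniteness of boundary actions]{Hyperfiniteness of boundary actions for stable and finite-dimensional hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an acylindrical action of a countable group on a countable hyperbolic graph is hyperfinite on the Gromov boundary whenever the graph is stable in the sense of model theory, or its boundary has finite Hausdorff dimension. The same conclusion holds for every action with at most exponential orbit growth.
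\end{abstract}

\maketitle

\section{Introduction}

A Borel action of a countable group is {\bf hyperfinite} if its orbit equivalence relation is an increasing union of Borel equivalence relations with finite classes. Boundaries of hyperbolic spaces are a major source of hyperfinite actions of non-amenable groups. The case of free groups is due to Dougherty, Jackson and Kechris \cite{DJK}, and that of cubulated hyperbolic groups to Huang, Sabok and Shinko \cite{HSS}. Marquis and Sabok \cite{MS} then treated all hyperbolic groups, and Naryshkin and Vaccaro \cite{NV} strengthened their conclusion to finite Borel asymptotic dimension.

Several results go beyond proper cocompact actions. Przytycki and Sabok \cite{PS} dealt with the arc and curve graphs, Karpinski \cite{Kar} with relatively hyperbolic groups, and Kunnawalkam Elayavalli, Oyakawa, Shinko and Spaas \cite{KOSS} with a class of actions on trees containing the acylindrical ones. Graphical small cancellation groups are studied in \cite{KOO}, and a combination theorem is given in \cite{KM}. Oyakawa \cite{Oya} showed that every countable acylindrically hyperbolic group has \emph{some} hyperbolic Cayley graph on which it acts acylindrically and non-elementarily with hyperfinite boundary action. It is asked in \cite[Question~1]{KOO} whether \emph{every} acylindrical action on a hyperbolic Cayley graph has this property.

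We answer this question for two classes of spaces, with no assumption on the group. The first class is defined by a combinatorial condition at a single scale. A {\bf $k$-ladder} of length $n$ in a graph consists of vertices $a_1,\dots,a_n,b_1,\dots,b_n$ such that
\[ d(a_i,b_j)\le k\iff i\le j. \]
For this class a weak form of acylindricity suffices, which is also satisfied by all metrically proper actions (see \S\ref{ss:actions}).

\begin{thmintro}\label{thm:A}
Let $X$ be a countable $\delta$-hyperbolic graph whose $k$-ladders have bounded length for some $k\ge 12\delta$. If a countable group $G$ acts non-uniformly acylindrically on $X$, then the action of $G$ on $\partial X$ is hyperfinite.
\end{thmintro}

The hypothesis holds whenever the first-order theory of $X$ is stable. Theorem~\ref{thm:A} thus contains the theorem of Marquis and Sabok, Karpinski's theorem, the curve graph case of \cite{PS} and the acylindrical case of \cite{KOSS}. It also applies to every hyperbolic graph which is planar, excludes a finite minor, is interpretable in a curve graph, or is the Cayley graph of a stable group with respect to a definable generating set (see Example~\ref{ex:stable}).

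The second class is defined by a condition on the boundary, which is invariant under quasi-isometries.

\begin{thmintro}\label{thm:B}
Let $G$ be a countable group acting by isometries on a separable geodesic hyperbolic space $X$, and let $o\in X$.
\begin{enumerate}
\item Assume that the action is acylindrical. Then every subset of $\partial X$ of finite Hausdorff dimension lies in an invariant Borel set on which the action is hyperfinite. In particular, the action on $\partial X$ is hyperfinite if $\partial X$ is a countable union of sets of finite Hausdorff dimension.
\item Assume instead that $\liminf_{n}\frac1n\log|\{g\in G \mid d(o,go)\le n\}|<\infty$. Then the action on $\partial X$ is hyperfinite.
\end{enumerate}
\end{thmintro}

Each part again contains the theorem of Marquis and Sabok, and neither assumes that $X$ is proper or that the action is cobounded. Part (2) covers all actions with finite critical exponent. It is a Borel counterpart of the amenability theorems proved under exponential growth hypotheses by Adams \cite{Ada} and Kaimanovich \cite{Kai}. We do not settle \cite[Question~1]{KOO} in general: our arguments do not cover spaces which have both arbitrarily long ladders and an infinite-dimensional boundary.

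As in several of the works above, we find a subrelation of finite index which comes from a tail equivalence relation. This requires an equivariant way of moving towards a boundary point for which all trajectories merge into boundedly many. Earlier proofs obtain one from local finiteness, or from special paths in the space at hand. For Theorem~\ref{thm:A}, we use the bound on ladders to attach to a possibly infinite section of a ray bundle a short canonical list of \emph{generic sets} (\S\ref{sec:generic} and \S\ref{sec:stable}). This device is adapted from the theory of private learning \cite{BLM}: it is a variant of the irreducible classes of \cite{GGKM}, the essential hypotheses of \cite{Lyu} and the rank of \cite{MY}. For Theorem~\ref{thm:B}, we show that rays often pass through places where a truncated Poincar\'e series is doubling, and we force trajectories to merge there (\S\ref{sec:growth}). Both proofs are completed in \S\ref{sec:end}.

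\section{Preliminaries}

\subsection{Hyperbolic graphs}
From now on, $X$ is a connected graph with countably many vertices, not assumed to be locally finite. We identify it with its vertex set, and fix an enumeration of $X$ and a base point $o$. We write $d$ for the path metric, $B(x,r)$ for closed balls, $N_r(A)$ for closed neighbourhoods and $(x|y)_w$ for the Gromov product. We assume that $X$ is {\bf $\delta$-hyperbolic}, where $\delta\ge1$ is an integer, in the sense that
\begin{equation}\label{eq:hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta\quad\text{for all $x,y,z,w\in X$.}
\end{equation}
Triangles are then $4\delta$-thin: if $t\le (x|y)_w$, the points at distance $t$ from $w$ on geodesics $[w,x]$ and $[w,y]$ are at most $4\delta$ apart. We set
\[ \Delta:=12\delta. \]

The Gromov boundary $\partial X$ is a Polish space \cite[Lemma~4.1]{Oya}. We extend the Gromov product to $\partial X$ by taking lower limits. Then (\ref{eq:hyp}) remains true for $x,y,z\in X\cup\partial X$, and $(x|\xi)_w$ is a Borel function of $\xi\in\partial X$. Hausdorff dimension refers to a {\bf visual metric}, that is, a metric comparable to $e^{-a(\xi|\eta)_o}$ for some $a>0$. See \cite[Chapter~III.H]{BH} for background.

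\subsection{Rays}
Geodesic rays need not exist in $X$, so we use the following substitute. For $x\in X$, $\xi\in\partial X$ and $t\in\NN$, put
\[ S_t(x,\xi):=\{z\in X\mid d(x,z)=t \text{ and } (z|\xi)_x\ge t-\delta\}. \]
If $(v|\xi)_x\ge t$, then by (\ref{eq:hyp}) the vertex at distance $t$ from $x$ on any geodesic $[x,v]$ lies in $S_t(x,\xi)$. In particular, this set is nonempty. It also follows from (\ref{eq:hyp}) that
\begin{equation}\label{eq:sections}
|s-t|\le d(z,z')\le|s-t|+4\delta\quad\text{for $z\in S_s(x,\xi)$ and $z'\in S_t(x,\xi)$.}
\end{equation}
A {\bf ray} from $x$ to $\xi$ is any map $\gamma\colon\NN\to X$ with $\gamma(t)\in S_t(x,\xi)$ for all $t$.

\begin{lemma}\label{lem:merge}
Let $\gamma$ be a ray to $\xi$, and suppose that $d(y,\gamma(s))\le\rho$. Then there is an integer $c$ with $|c|\le\rho+\Delta$ such that
\[ S_t(y,\xi)\subseteq B(\gamma(s+c+t),\Delta)\quad\text{for all $t\ge\rho+\Delta$.} \]
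\end{lemma}
\begin{proof}
Let $u_i\to\xi$, and let $\alpha_i$ and $\beta_i$ be geodesics to $u_i$ from $\gamma(0)$ and from $y$. For fixed $t$ and large $i$ we have $\alpha_i(t)\in S_t(\gamma(0),\xi)$ and $\beta_i(t)\in S_t(y,\xi)$. In particular, $d(\alpha_i(s),y)\le\rho+4\delta$ for large $i$. After passing to a subsequence, $c:=d(\alpha_i(s),u_i)-d(y,u_i)$ is constant, and $|c|\le\rho+4\delta$. For $t\ge\rho+\Delta$ and large $i$, thinness of the triangle with vertices $\alpha_i(s),y,u_i$ gives $d(\alpha_i(s+c+t),\beta_i(t))\le4\delta$. Now apply (\ref{eq:sections}) twice.
\end{proof}

\subsection{Actions}\label{ss:actions}
An action of $G$ on $X$ is {\bf non-uniformly acylindrical} if for every $R$ there is $\ell(R)$ such that the set
\[ \{g\in G\mid d(a,ga)\le R\text{ and }d(b,gb)\le R\} \]
is finite whenever $d(a,b)\ge\ell(R)$. It is {\bf acylindrical} if, in addition, the size of these sets is at most a number $\nu(R)$.

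Throughout, $G$ is a countable group acting non-uniformly acylindrically on $X$, and $E$ is its orbit equivalence relation on $\partial X$.

\subsection{Stability}\label{ss:stable}
The {\bf Littlestone dimension} of a family $\cA$ of subsets of $X$ is defined recursively. We have $\Ldim\cA\ge0$ if $\cA$ is nonempty, and $\Ldim\cA\ge m+1$ if there is $v\in X$ such that both $\{U\in\cA\mid v\in U\}$ and $\{U\in\cA\mid v\notin U\}$ have dimension at least $m$. Thus $\Ldim\cA\ge m$ is witnessed by a binary tree of depth $m$ whose inner nodes are labelled by vertices, and each of whose branches, read as $m$ membership conditions, is satisfied by some $U\in\cA$.

\begin{definition}
A {\bf stable cover} of $X$ is a countable $G$-invariant family $\cU$ of subsets of uniformly bounded diameter such that $\Ldim\cU<\infty$ and every ball of radius $\Delta$ is contained in a member of $\cU$.
\end{definition}

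If the ladders of a binary relation have bounded length, then the family of its sections has finite Littlestone dimension \cite[Lemma~6.7.9]{Hod}. Under the hypothesis of Theorem~\ref{thm:A}, the balls of radius $k$ therefore form a stable cover.

\begin{example}\label{ex:stable}
The relation $d(a,b)\le k$ is first-order definable. Its ladders are therefore bounded, for every $k$, in each of the following graphs, all of which have a stable theory.
\begin{enumerate}
\item \emph{Superflat} graphs \cite{PZ}: those such that, for each $m$, some finite complete graph with each edge subdivided $m$ times does not occur as a subgraph. These include trees, graphs of bounded degree, graphs excluding a finite minor, and graphs in which each edge lies in boundedly many circuits of any given length. The last class contains the coned-off Cayley graphs of relatively hyperbolic groups, whose boundaries have countable complement in the Bowditch boundary \cite{Bow12}. The actions on these graphs are acylindrical by \cite[Proposition~5.2]{Osi}.
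\item Curve graphs, and all graphs interpretable in them \cite{DKN}. The mapping class group acts acylindrically on the curve graph by \cite{Bow08}.
\item Cayley graphs of a stable group with respect to a definable, possibly infinite, generating set.
\end{enumerate}
\end{example}

\subsection{Descriptive set theory}
A Borel equivalence relation is {\bf hypersmooth} if it is an increasing union of smooth ones. We use the following facts.
\begin{enumerate}
\item[(F1)] If $W$ is a standard Borel space, then {\bf tail equivalence} on $W^\NN$, which relates two sequences when they agree after deleting an initial segment from each, is hypersmooth. A hypersmooth relation with countable classes is hyperfinite \cite[Theorems~8.1 and~5.1]{DJK}.
\item[(F2)] A countable Borel equivalence relation is hyperfinite if it Borel reduces to a hyperfinite one, or if it is hyperfinite on each of countably many invariant Borel sets covering the space, or if each of its classes is a finite union of classes of a hyperfinite subrelation \cite[Proposition~1.3]{JKL}.
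\item[(F3)] A Borel graph of bounded degree has a proper Borel colouring with finitely many colours, and a Borel maximal independent set \cite[\S4]{KST}.
\end{enumerate}

\section{Preliminary lemmas and basic definitions}

Let $\cB\subseteq2^X$ be the Borel set of nonempty bounded subsets of $X$.

\begin{lemma}\label{lem:smooth}
There is a Borel map $\tau\colon\partial X\times\cB\to\partial X\times\cB$ which is constant on $G$-orbits and satisfies $\tau(q)\in Gq$ for all $q$.
\end{lemma}
\begin{proof}
For $q=(\xi,A)$, put $R:=\diam A+3\Delta$, let $\ell$ be the least integer which is at least $R$ and $\ell(R)$, and set
\[ P(q):=\{(a,b)\mid a\in A,\ b\in S_\ell(a,\xi)\}. \]
By Lemma~\ref{lem:merge} and (\ref{eq:sections}), any two pairs in $P(q)$ are $R$-close in both coordinates. Let $(a,b)$ be the first element of $G\cdot P(q)$ in a fixed enumeration of $X^2$. If $(a,b)\in P(gq)\cap P(hq)$, then $hg^{-1}$ moves both $a$ and $b$ by at most $R$. Hence $\{q'\in Gq\mid(a,b)\in P(q')\}$ is a nonempty finite set, and it depends only on the orbit of $q$. Let $\tau(q)$ be its least element in a fixed Borel linear order.
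\end{proof}

\begin{definition}
Let $W:=(\partial X\times X)/G$, which is a standard Borel space by Lemma~\ref{lem:smooth}. We write $[\xi,x]$ for the orbit of $(\xi,x)$, and say that this point lies {\bf over} $\xi$. Lying over a common point is a countable Borel equivalence relation $\widehat E$ on $W$. Each of its classes carries the metric
\[ d([\xi,x],[\xi,y]):=\min\{d(x,gy)\mid g\in G,\ g\xi=\xi\}. \]
For $M\subseteq W$ we put $M_\xi:=\{x\in X\mid[\xi,x]\in M\}$. A map $f\colon W\to W$ is {\bf inner} if it is Borel and preserves each $\widehat E$-class.
\end{definition}

Suppose that $(\xi,x)\mapsto A(\xi,x)$ is an equivariant Borel assignment of nonempty subsets of $X$. An inner map $f$ {\bf follows} $A$ if for all $(\xi,x)$ we have $f([\xi,x])=[\xi,x']$ for some $x'\in A(\xi,x)$. Such a map always exists: on a Borel transversal, take for $x'$ the first vertex of $A(\xi,x)$. If $f$ follows $A$, then the $f$-orbit of $[\xi,x_0]$ {\bf lifts} to a sequence $(x_i)$ with $f^i([\xi,x_0])=[\xi,x_i]$ and $x_{i+1}\in A(\xi,x_i)$.

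\begin{lemma}\label{lem:criterion}
Let $Z\subseteq\partial X$ be an invariant Borel set, let $N\in\NN$, and let $(F_i)_{i\in\NN}$ be inner maps. Assume that among any $N+1$ points over the same $\xi\in Z$ there are two, $w$ and $w'$, for which $(F_i(w))_i$ and $(F_i(w'))_i$ are tail equivalent. Then $E|Z$ is hyperfinite.
\end{lemma}
\begin{proof}
The pullback of tail equivalence by $w\mapsto(F_i(w))_i$ is hypersmooth and contained in $\widehat E$, so it is hyperfinite by (F1). Each $\widehat E$-class over $Z$ contains at most $N$ of its classes. As $\xi\mapsto[\xi,o]$ reduces $E$ to $\widehat E$, we conclude by (F2).
\end{proof}

The next lemma shows that errors do not accumulate when we move towards $\xi$ in long steps.

\begin{lemma}\label{lem:chain}
Suppose that $x_{i+1}\in N_\rho(S_{t_i}(x_i,\xi))$ with $t_i\ge\rho+3\Delta$ for all $i\in\NN$, and let $\gamma$ be a ray from $x_0$ to $\xi$. Then there are integers $0=s_0<s_1<\cdots$ such that
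\[ d(x_i,\gamma(s_i))\le\rho+\Delta\quad\text{and}\quad|s_{i+1}-s_i-t_i|\le\rho+2\Delta. \]
\end{lemma}
\begin{proof}
Given $s_i$, apply Lemma~\ref{lem:merge} to $x_i$ and $\gamma(s_i)$, and put $s_{i+1}:=s_i+c+t_i$.
\end{proof}

\section{Generic sets}\label{sec:generic}

This section is purely combinatorial. For a family $\cA$ of subsets of $X$ and for $F,V\subseteq X$, we write
\[ \cA[F,V]:=\{U\in\cA\mid U\cap V=F\cap V\}. \]

\begin{definition}
Let $p,m\in\NN$. A set $F\subseteq X$ is {\bf $(p,m)$-generic} for $\cA$ if $\Ldim\cA[F,V]\ge m$ for every $V\subseteq X$ with $|V|\le p$.
\end{definition}

Every member of $\cA$ is $(p,0)$-generic, but a generic set need not belong to $\cA$. Genericity is preserved when $\cA$ is enlarged or $p$ is decreased.

\begin{lemma}\label{lem:majority}
Let $p\ge1$, and let $\cG$ be a family with $\Ldim\cG\le h$ and $|\cG|\ge(p+1)^{h+1}$. Then there is $F\subseteq X$ such that $|\cG[F,V]|\ge2$ whenever $|V|\le p$.
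\end{lemma}
\begin{proof}
We use induction on $h$. The case $h=0$ is vacuous, since a family with two members has dimension at least $1$. Let $h\ge1$ and $q:=(p+1)^h$. We may assume that $|\cG|=(p+1)q$. Each vertex $v$ splits $\cG$ into the members which contain $v$ and those which do not, and one of the two parts has dimension at most $h-1$. If for some $v$ both parts have at least $q$ members, we apply the induction hypothesis to that part.

Otherwise, for each $v$ one of the parts has fewer than $q$ members, and we define $F$ so as to agree at $v$ with the other part. If $|V|\le p$, then at most $p(q-1)$ members of $\cG$ disagree with $F$ on $V$, which leaves at least two.
\end{proof}

\begin{lemma}\label{lem:list}
Let $\Ldim\cA\le h$ and $p\ge\max\{h,1\}$. If $\cA$ has no $(p,m+1)$-generic set, then it has fewer than $(p+1)^{h+1}$ sets which are $(p+1,m)$-generic.
\end{lemma}
\begin{proof}
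Let $\cG$ be the family of $(p+1,m)$-generic sets. On any $h+1$ vertices, each member of $\cG$ agrees with some member of $\cA$. A tree witnessing $\Ldim\cG\ge h+1$ would thus witness $\Ldim\cA\ge h+1$. Hence $\Ldim\cG\le h$.

Suppose that $|\cG|\ge(p+1)^{h+1}$, take $F$ from Lemma~\ref{lem:majority}, and let $|V|\le p$. There are $F_1,F_2\in\cG[F,V]$ and a vertex $v\in F_1\setminus F_2$. The families $\cA[F_1,V\cup\{v\}]$ and $\cA[F_2,V\cup\{v\}]$ have dimension at least $m$, are contained in $\cA[F,V]$, and are separated by $v$. Therefore $\Ldim\cA[F,V]\ge m+1$. So $F$ is $(p,m+1)$-generic, a contradiction.
\end{proof}

\section{Consequences of stability}\label{sec:stable}

In this section, $\cU$ is a stable cover of $X$. We fix integers $k$ and $h$ such that the members of $\cU$ have diameter at most $k$ and $\Ldim\cU\le h$.

\begin{prop}\label{prop:select}
For every integer $r\ge1$ there are $L,N_0\in\NN$ and an equivariant Borel map $A\colon\partial X\times X\to\cB$ such that, for every $\xi\in\partial X$:
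\begin{enumerate}
\item each point of $A(\xi,x)$ lies in $N_k(S_t(x,\xi))$ for some $t\in[k+3\Delta,2L]$;
\item the map $x\mapsto A(\xi,x)$ takes at most $N_0$ values on each set of diameter at most $r$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $J:=h+1$, $b:=Jr+\Delta$ and $L:=b+k+3\Delta$. Fix $\xi$. For $0\le j\le J$, set $p_j:=2b+1+J-j$ and
\[ \cA_j(x):=\{U\in\cU\mid B(u,\Delta)\subseteq U\text{ for some $y\in B(x,jr)$ and $u\in S_L(y,\xi)$}\}. \]
These families are nonempty, and
\begin{equation}\label{eq:nested}
\cA_j(y)\subseteq\cA_{j+1}(x)\quad\text{whenever $d(x,y)\le r$ and $j<J$.}
\end{equation}
Let $m_j(x)$ be the largest $m$ for which $\cA_j(x)$ has a $(p_j,m)$-generic set. Since the families increase and the $p_j$ decrease,
\[ 0\le m_0(x)\le\dots\le m_J(x)\le h. \]
As $J=h+1$, there is a least $j=j(x)<J$ with $m_j(x)=m_{j+1}(x)$. Denote this common value by $m(x)$. We define $A(\xi,x)$ to be the union of all sets which are $(p_{j},m(x))$-generic for $\cA_{j}(x)$, where $j=j(x)$.

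To prove (1), take a ray $\gamma$ from $x$ to $\xi$, and let $V:=\{\gamma(L+c)\mid|c|\le b\}$. By Lemma~\ref{lem:merge}, every member of $\cA_j(x)$ meets $V$, and is therefore contained in $N_k(V)$. Let $F$ be one of the generic sets defining $A(\xi,x)$. As $|V|\le p_j$, the set $F$ agrees on $V$ with a member of $\cA_j(x)$, so it is nonempty. Likewise, each vertex of $F$ lies in a member of $\cA_j(x)$. Hence $\varnothing\ne A(\xi,x)\subseteq N_k(V)$, as required.

To prove (2), let $Q$ be a set of diameter at most $r$ on which $j(\cdot)$ and $m(\cdot)$ take constant values $j$ and $m$, and fix $x\in Q$. For $y\in Q$, the inclusion (\ref{eq:nested}) shows that $A(\xi,y)$ is a union of sets which are $(p_{j+1}+1,m)$-generic for $\cA_{j+1}(x)$. This family has no $(p_{j+1},m+1)$-generic set, because $m_{j+1}(x)=m$. By Lemma~\ref{lem:list}, all these unions are formed from a single list of fewer than $p_0^{h+1}$ sets. There are at most $(h+1)^2$ pairs $(j,m)$, so we may take $N_0:=(h+1)^2\,2^{p_0^{h+1}}$.

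No choices were made in defining $A$, so it is equivariant. It remains to see that it is Borel. For fixed $U\in\cU$, the condition $U\in\cA_j(x)$ is Borel in $\xi$. So is the condition $\Ldim\cA_j(x)[F,V]\ge m$ for fixed finite $F$ and $V$, since it asserts the existence of finitely many vertices and members of $\cU$. By compactness of $2^X$, a vertex $v$ lies in some $(p,m)$-generic set if and only if every finite set $X_0\ni v$ has a subset $F\ni v$ satisfying this inequality for all $V\subseteq X_0$ with $|V|\le p$. The existence of a generic set is expressed in the same way, omitting $v$. All quantifiers here range over countable sets.
\end{proof}

\begin{theorem}\label{thm:cover}
If $X$ has a stable cover, then $E$ is hyperfinite.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:select} with $r:=2(k+2\Delta)$. Define $f([\xi,x]):=[\xi',x']$, where $(\xi',A')=\tau(\xi,A(\xi,x))$ and $x'$ is the first vertex of $A'$. This is a well-defined inner map which follows $A$, and
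\begin{equation}\label{eq:meet}
A(\xi,x)=A(\xi,y)\implies f([\xi,x])=f([\xi,y]).
\end{equation}

Let $N:=(3L+1)N_0$. Consider $N+1$ points over $\xi$, lift their $f$-orbits, and fix a ray $\gamma$ to $\xi$. By Lemma~\ref{lem:chain}, each lift stays within $k+\Delta$ of some ray to $\xi$, along which it advances by at least $1$ and at most $2L+k+2\Delta\le3L$ at each step. By Lemma~\ref{lem:merge}, that ray is eventually within $\Delta$ of a time shift of $\gamma$. So for large $s$, each of the $N+1$ lifts has a term in
\[ \bigcup_{t=s}^{s+3L}B(\gamma(t),k+2\Delta). \]
On this set $A(\xi,\cdot)$ takes at most $N$ values. By (\ref{eq:meet}), two of the orbits have a common point. Thus Lemma~\ref{lem:criterion} applies with $F_i:=f^i$.
\end{proof}

\section{Consequences of exponential growth}\label{sec:growth}

We no longer assume that $X$ has a stable cover. We fix the constants
\[ C:=80\Delta,\qquad R:=4C+2\Delta,\qquad T:=R+3\Delta,\qquad\varepsilon:=\frac1{20C^2}. \]
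The aim of this section is to prove the following.

\begin{prop}\label{prop:collapse}
For every $D\ge1$ there is $N\in\NN$ with the following property. Let $n\ge4T/\varepsilon$ be an integer, and let $Y\subseteq W$ be a Borel set such that
\begin{equation}\label{eq:growth}
|Y_\xi\cap B(z,n)|\le e^{Dn}\quad\text{for all $\xi\in\partial X$ and $z\in X$.}
\end{equation}
Then there is an inner map $\varphi$ which moves each point by at most $n$, and which takes at most $N$ values on $B(w,\varepsilon n)$ for each $w\in Y$.
\end{prop}

The point is that $N$ does not depend on $n$. We first construct trajectories which cannot pass close to a given set without visiting it.

\begin{lemma}\label{lem:funnel}
For every Borel set $M\subseteq W$ there is an inner map $f$ such that, for all $(\xi,x_0)$, there are vertices $x_i$ with $f^i([\xi,x_0])=[\xi,x_i]$ and the following properties.
\begin{enumerate}
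\item We have $d(x_i,x_{i+1})\le C$ and $d(x_0,x_i)\ge i$ for all $i$.
\item If $\gamma$ is a ray from $x_0$ to $\xi$, and $d(\gamma(s),M_\xi)\le6\Delta$ with $s\ge C$, then some $x_i$ lies in $M_\xi\cap B(\gamma(s),C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A(\xi,x)$ be the set of points of $M_\xi$ which lie in $N_{7\Delta}(S_t(x,\xi))$ for some $t\in[20\Delta,70\Delta]$, if there are any. Otherwise let $A(\xi,x):=S_{20\Delta}(x,\xi)$. Let $f$ follow $A$, and let $(x_i)$ be a lift of an orbit. Given a ray $\gamma$ from $x_0$ to $\xi$, Lemma~\ref{lem:chain} yields $s_i$ with
\[ d(x_i,\gamma(s_i))\le8\Delta\quad\text{and}\quad11\Delta\le s_{i+1}-s_i\le79\Delta. \]
Moreover, $s_{i+1}-s_i\le29\Delta$ when the second case of the definition applies to $x_i$. We obtain $d(x_0,x_i)\ge11\Delta i-8\Delta$, while $d(x_i,x_{i+1})\le77\Delta$ by construction. This gives (1).

For (2), let $i$ be the last index with $s-s_i\ge29\Delta$. Then $|s_{i+1}-s|\le50\Delta$, so $x_{i+1}\in B(\gamma(s),C)$. Suppose that $x_{i+1}\notin M_\xi$. Then the second case applies to $x_i$, and so $s-s_i\le58\Delta$. By Lemma~\ref{lem:merge}, there is $c$ with $|c|\le9\Delta$ such that $S_t(x_i,\xi)\subseteq B(\gamma(s),\Delta)$ for $t:=s-s_i-c\in[20\Delta,67\Delta]$. Hence $M_\xi$ meets $N_{7\Delta}(S_t(x_i,\xi))$ and the first case applies, a contradiction.
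\end{proof}

For the rest of this section, fix $D$, $n$ and $Y$ as in Proposition~\ref{prop:collapse}. Put
\[ m:=\lfloor\varepsilon n\rfloor\ge4T,\qquad\sigma:=8D,\qquad\Lambda:=2\exp(2\sigma T+5DT/\varepsilon). \]

\begin{definition}
Fix $\xi\in\partial X$. For $z\in X$, let $\mu(z)$ be the sum of $e^{-\sigma d(y,z)}$ over those $y\in Y_\xi\cap B(z,n/2)$ for which some ray from $y$ to $\xi$ meets $B(z,2\Delta)$. Define $\mu^+(z)$ in the same way, with $R$ in place of $2\Delta$. We call $z$ {\bf $\xi$-doubling} if
\[ \mu(z)\ge e^{-Dn}\quad\text{and}\quad\mu^+(z)\le\Lambda\mu(z). \]
This is a $G$-invariant Borel condition on $(\xi,z)$.
\end{definition}

By (\ref{eq:growth}), we have $\mu\le\mu^+\le e^{Dn}$. Call a term of either sum {\bf near} if $d(y,z)\le3n/8$. The other terms add up to at most $e^{Dn}e^{-3Dn}\le\frac12e^{-Dn}$. So if $\mu(z)\ge e^{-Dn}$, then the near terms make up at least half of $\mu(z)$, and at least half of $\mu^+(z)$.

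\begin{lemma}\label{lem:often}
Let $\gamma$ be a ray from a point of $Y_\xi$ to $\xi$, and let $u\in\NN$ satisfy $u+m\le n/8$. Then $\gamma(s)$ is $\xi$-doubling for some $s\in[u,u+m]$.
\end{lemma}
\begin{proof}
Let $s\le n/8$. The term $y=\gamma(0)$ shows that $\mu(\gamma(s))\ge e^{-Dn}$.

Let $y$ give a near term of $\mu^+(\gamma(s))$, and let $\gamma'$ be a ray from $y$ to $\xi$ which meets $B(\gamma(s),R)$. We apply Lemma~\ref{lem:merge} to the point $\gamma(s)$ and to each of the rays $\gamma$ and $\gamma'$. The first application gives $c$ with $|c|\le\Delta$ and $S_{T-c}(\gamma(s),\xi)\subseteq B(\gamma(s+T),\Delta)$. As $T-c\ge R+\Delta$, the second shows that the same set lies within $\Delta$ of $\gamma'$. So $\gamma'$ meets $B(\gamma(s+T),2\Delta)$. Since $d(\gamma(s),\gamma(s+T))\le2T\le n/8$, the point $y$ contributes to $\mu(\gamma(s+T))$. Summing over $y$, we get
\[ \mu(\gamma(s+T))\ge\tfrac12e^{-2\sigma T}\mu^+(\gamma(s)). \]
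If $\gamma(s)$ is not $\xi$-doubling, it follows that $\mu(\gamma(s+T))\ge e^{5DT/\varepsilon}\mu(\gamma(s))$. If the lemma failed, we could iterate this $\lfloor m/T\rfloor\ge\varepsilon n/(2T)$ times, starting at $s=u$. We would reach a value of $\mu$ at least $e^{-Dn}e^{5Dn/2}>e^{Dn}$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:packing}
Let $z_1,\dots,z_q$ be $\xi$-doubling vertices in a ball of radius $2C$, at pairwise distances greater than $5\Delta$. Then $q\le N_1:=\lceil2(2R+1)\Lambda e^{4\sigma C}\rceil$.
\end{lemma}
\begin{proof}
We may assume that $\mu(z_1)\le\mu(z_j)$ for all $j$. Suppose that $y$ gives a near term of $\mu(z_j)$, and choose $t_j$ with $z_j\in N_{2\Delta}(S_{t_j}(y,\xi))$. As $d(z_1,z_j)\le4C\le n/8$, the point $y$ contributes to $\mu^+(z_1)$, and its weight there is at least $e^{-4\sigma C}$ times its weight in $\mu(z_j)$. We also have $|t_j-d(y,z_1)|\le R$, and different indices $j$ have different $t_j$ by (\ref{eq:sections}). A given $y$ therefore occurs for at most $2R+1$ indices. Hence
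\[ \tfrac12q\,\mu(z_1)\le(2R+1)e^{4\sigma C}\mu^+(z_1)\le(2R+1)\Lambda e^{4\sigma C}\mu(z_1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
\emph{Step 1: markers.} For each $t$, let $\pi_t$ be an inner map which follows $(\xi,x)\mapsto S_t(x,\xi)$. Let $M'$ be the set of those $[\xi,z]\in\bigcup_{t\le n/8}\pi_t(Y)$ for which $z$ is $\xi$-doubling. It is Borel, because inner maps are countable-to-one. By (\ref{eq:growth}), each ball of radius $n/2$ in $W$ contains at most $ne^{Dn}$ points of $M'$. By (F3), we may choose a Borel set $M\subseteq M'$ which is maximal subject to its points being more than $5\Delta$ apart. Lemma~\ref{lem:packing} shows that
\begin{equation}\label{eq:few}
|\{[\xi,x]\mid x\in M_\xi\cap B(z,2C)\}|\le N_1\quad\text{for all $\xi$ and $z$.}
\end{equation}
Let $f$ be the map given by Lemma~\ref{lem:funnel} for this set $M$.

\emph{Step 2: thinning along orbits.} For distinct $w,w'\in M$, write $w\to w'$ if $w'=f^i(w)$ for some $1\le i\le m$. In that case $d(w,w')\le Cm\le n/2$. So the underlying graph has bounded degree, and it has a proper Borel colouring by finitely many integers.

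We use the two-pass construction of a semi-kernel, due to Chv\'atal and Lov\'asz \cite{CL}. Going through the colours in increasing order, put $w$ into $K'$ unless $w\to w'$ for some $w'$ already in $K'$. Then, going through them in decreasing order, put $w\in K'$ into $K$ unless $w\to w'$ for some $w'$ already in $K$. An arrow between points of $K'$ must increase the colour, so no arrow joins two points of $K$. The Borel set $K$ thus satisfies:
\begin{enumerate}
\item[(a)] if $w\in M$, then $f^i(w)\in K$ for some $0\le i\le2m$;
\item[(b)] any $m+1$ consecutive terms of an $f$-orbit include at most one point of $K$.
\end{enumerate}
Let $\varphi(w)$ be the first of the points $f^i(w)$, $6m\le i\le14Cm$, which lies in $K$, and let $\varphi(w):=w$ if there is none. This inner map moves points by at most $14C^2m\le n$.

\emph{Step 3: counting.} Let $w=[\xi,y]\in Y$, and choose a ray $\gamma$ from $y$ to $\xi$ with $[\xi,\gamma(t)]=\pi_t(w)$ for all $t$. Note that $10Cm\le n/8$. By Lemma~\ref{lem:often}, there are $s_0\in[3m,4m]$ and $s_1\in[9Cm,10Cm]$ such that $\gamma(s_0)$ and $\gamma(s_1)$ are $\xi$-doubling. By maximality of $M$, both lie within $5\Delta$ of $M_\xi$.

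Let $x_0\in B(y,m)$, let $(x_i)$ be as in Lemma~\ref{lem:funnel}, and let $\gamma'$ be a ray from $x_0$ to $\xi$. For $j=0,1$, Lemma~\ref{lem:merge} gives $t\ge2m-\Delta\ge C$ with $d(\gamma'(t),\gamma(s_j))\le\Delta$. Lemma~\ref{lem:funnel}(2) then gives an index $i_j$ with
\[ x_{i_j}\in M_\xi\cap B(\gamma(s_j),2C). \]
By Lemma~\ref{lem:funnel}(1), we have $i\le d(x_0,x_i)\le Ci$. Since $|d(x_0,x_{i_j})-s_j|\le m+2C\le2m$, it follows that
\[ i_0\le6m\le i_1\le12Cm. \]
By (a), applied to $[\xi,x_{i_1}]$, the orbit of $[\xi,x_0]$ meets $K$ at some time in $[6m,14Cm]$. As $i_0\le6m$, we conclude that $\varphi([\xi,x_0])$ is a point of $K$ of the form $f^i([\xi,x_{i_0}])$ with $0\le i\le14Cm$. There are at most $N_1$ possibilities for $[\xi,x_{i_0}]$ by (\ref{eq:few}), and each leads to at most $14C$ such points by (b). So we may take $N:=14CN_1$.
\end{proof}

\section{Endgame}\label{sec:end}

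We now compose the maps of Proposition~\ref{prop:collapse} over widely separated scales, as is done in \cite{CJMST} for spaces of finite Borel asymptotic dimension. The growth condition is needed only at infinitely many scales, and these may depend on the boundary point.

\begin{prop}\label{prop:io}
Let $D\ge1$, and for each $n\ge1$ let $Y_n\subseteq W$ be a Borel set satisfying (\ref{eq:growth}) for that $n$. Let $Z$ be the invariant Borel set of those $\xi$ such that some point over $\xi$ lies in infinitely many $Y_n$. Then $E|Z$ is hyperfinite.
\end{prop}
\begin{proof}
The set $Y'_j:=\bigcup_{2^j\le n<2^{j+1}}Y_n$ satisfies (\ref{eq:growth}) with $2^j$ in place of $n$ and $3D$ in place of $D$. For all $j$ beyond some $j_0$, let $\varphi_j$ be the map given by Proposition~\ref{prop:collapse} for $Y_j'$. The constant $N$ is the same for all $j$.

Fix an integer $q$ with $2^q\ge4/\varepsilon$. For $j_0\le a<j_0+q$, let $Z_a$ be the set of $\xi$ such that some point over $\xi$ lies in $Y'_{a+iq}$ for infinitely many $i$. These invariant Borel sets cover $Z$, so by (F2) it suffices to treat one of them. Put
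\[ F_i:=\varphi_{a+iq}\circ\dots\circ\varphi_{a+q}\circ\varphi_a. \]
If $j=a+iq$, then $F_{i-1}$ moves points by at most $2^{j-q+1}\le\varepsilon2^{j-1}$.

Let $w$ witness that $\xi\in Z_a$, and consider $N+1$ points over $\xi$. Choose $j=a+iq$ with $w\in Y'_j$ and $i\ge1$ so large that these points lie in $B(w,\varepsilon2^{j-1})$. Their images under $F_{i-1}$ lie in $B(w,\varepsilon2^j)$. Hence two of the points have the same image under $F_i$, and so under all later maps. Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As noted in \S\ref{ss:stable}, the balls of radius $k$ form a stable cover. Apply Theorem~\ref{thm:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose a countable dense $G$-invariant subset of the given space which contains $o$, and join two of its points by an edge when their distance is at most $1$. The resulting graph is equivariantly quasi-isometric to the space, and the induced map of boundaries is a bi-H\"older homeomorphism. Hypotheses and conclusions are thus unaffected, and we may assume that $X$ is a countable graph. In both parts the action is non-uniformly acylindrical, being metrically proper in (2).

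(1) Let $P\subseteq\partial X$ have Hausdorff dimension less than $s<\infty$. There is a sequence of balls, with centres $\eta_i$ and radii $r_i>0$, such that $\sum r_i^s<\infty$ and each point of $P$ lies in infinitely many of them. By the definition of a visual metric, there are integers $n_i$ with $\sum e^{-asn_i}<\infty$ such that $(\xi|\eta_i)_o\ge n_i+\delta$ for all $\xi$ in the $i$-th ball. Choose $v_i\in X$ with $(v_i|\eta_i)_o\ge n_i+\delta$. Then $(v_i|\xi)_o\ge n_i$ on the $i$-th ball.

The sets $V_n:=\{v_i\mid4n\le n_i<4n+4\}$ are finite, and their size is at most exponential in $n$. Put
\[ Y_n:=\{[\xi,o]\mid(v|\xi)_o\ge4n\text{ for some $v\in V_n$}\} \]
if $n\ge\max\{\Delta,\ell(2\Delta)\}$, and $Y_n:=\varnothing$ otherwise. For each $\xi\in P$, the point $[\xi,o]$ lies in infinitely many $Y_n$. By Proposition~\ref{prop:io}, it remains to check (\ref{eq:growth}) with a constant $D$ independent of $n$.

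For $v\in V_n$, let $a_v$ and $b_v$ be the vertices at distances $2n$ and $3n$ from $o$ on a fixed geodesic $[o,v]$. Fix $\xi$ and $z$, and a ray $\gamma$ from $z$ to $\xi$. Each point of $(Y_n)_\xi\cap B(z,n)$ has the form $go$, where $(gv|\xi)_{go}\ge4n$ for some $v\in V_n$. Then $ga_v\in S_{2n}(go,\xi)$ and $gb_v\in S_{3n}(go,\xi)$. By Lemma~\ref{lem:merge}, there is an integer $c$ with $|c|\le2n$ such that
\[ d(ga_v,\gamma(c+2n))\le\Delta\quad\text{and}\quad d(gb_v,\gamma(c+3n))\le\Delta. \]
If $g$ and $g'$ give the same pair $(v,c)$, then $g^{-1}g'$ moves both $a_v$ and $b_v$ by at most $2\Delta$. Since $d(a_v,b_v)=n\ge\ell(2\Delta)$, we obtain
\[ |(Y_n)_\xi\cap B(z,n)|\le(4n+1)\,\nu(2\Delta)\,|V_n|, \]
which is at most exponential in $n$.

(2) By hypothesis, there is $D\ge1$ such that $|Go\cap B(o,2n)|\le e^{Dn}$ for infinitely many $n$. For these $n$ put $Y_n:=\{[\xi,o]\mid\xi\in\partial X\}$, and for the others put $Y_n:=\varnothing$. In the first case $(Y_n)_\xi=Go$, and any ball of radius $n$ which meets $Go$ lies in a translate of $B(o,2n)$. So (\ref{eq:growth}) holds, and Proposition~\ref{prop:io} applies with $Z=\partial X$.
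\end{proof}

\end{document}
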